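# Entanglement and nonlocal boxes do not generate all non-signalling channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Call a non-signalling quantum channel *genuine* if it cannot be approximated using local operations, shared entanglement and classical non-signalling boxes. We show that genuine channels exist, even when the parties may interleave any number of boxes with quantum operations, in adaptively chosen orders. This answers a question of Schmid et al. Our example is classical on one side and acts on a single qubit on the other. In contrast, entanglement and PR boxes approximate every bipartite non-signalling channel with classical inputs. Together, these results determine exactly which bipartite types contain genuine channels. We also settle the questions of Ferrera et al. on classical-to-quantum boxes: genuine tripartite examples exist, a bipartite example exists if no measurement may precede the classical box, and boxes with pure outputs are never genuine, for any number of parties.

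## 1 Introduction

A channel $\mathcal N$ from $A_0\otimes B_0$ to $A\otimes B$ is non-signalling when there are channels $\mathcal N_A,\mathcal N_B$ with

$$\mathrm{tr}_B\circ\mathcal N=\mathcal N_A\circ\mathrm{tr}_{B_0},\qquad \mathrm{tr}_A\circ\mathcal N=\mathcal N_B\circ\mathrm{tr}_{A_0}.\tag{1}$$

These equations say that Alice and Bob cannot use $\mathcal N$ to communicate. They do not imply that Alice and Bob can build $\mathcal N$ without communicating. The Popescu–Rohrlich (PR) box [13], which turns bits $x,y$ into uniform bits with $a\oplus b=xy$, satisfies (1) but cannot be made from shared entanglement. Beckman, Gottesman, Nielsen and Preskill [1] found quantum operations with the same property.

Classical boxes might be the only thing missing. Schmid et al. [16] showed that several known post-quantum channels can be made from entanglement and a PR box. Their Open Question 2 asks whether any non-signalling channel lies beyond the reach of entanglement and arbitrary classical boxes. Ferrera, Simmons, Purcell, Collins and Popescu [5] posed the question for channels with classical inputs and quantum outputs. They simulated all bipartite examples with pure outputs, left mixed outputs open, and conjectured that pure outputs can be simulated for any number of parties.

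The closest negative result is due to Krishnan, Sanpera and Bhattacharya [10]. They found two-qubit measurements which cannot be obtained from entanglement-assisted local measurements followed by a classical box. In their model the box supplies the final outputs, so no quantum operation comes after it. A general protocol may use the output of one box to choose a measurement, feed the result into another box, and continue for arbitrarily many rounds. Restrictions on the order of these steps can change the answer, as Theorems 9 and 10 will show.

In this paper, we answer the question for general protocols. The negative result rests on a quadratic inequality which can be summed over all the steps of a protocol, giving a bound independent of the number of boxes and the amount of entanglement. The positive result rests on the fact that, after some smoothing, many copies of a bipartite state with their halves shuffled remember only the marginals. Proofs are in the appendices.

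## 2 Box-Assisted Protocols

All systems are finite-dimensional. A channel with $k$ input–output pairs is *non-signalling* if, for each $j$, the channel obtained by discarding output $j$ factors through discarding input $j$. It is a *C-Q box* if its inputs are classical, and a *box* if its outputs are classical too. We call the input–output pairs of a box its *terminals*. Several independent boxes form one box with many terminals, so the following definition covers any finite supply. A model of this kind is used for tripartite games in [4].

**Definition 1.** A *protocol* consists of a shared quantum state $\omega$, a box $P$ whose terminals are distributed among the parties, and a strategy for each party. A party starts with its input and its share of $\omega$, and repeats the following until all its terminals are used:

1. Apply a quantum instrument, whose outcome determines an unused terminal and an input for it.
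2. Use that terminal and record the output.

It then applies a channel to produce its final output. Every operation may depend on the party's record so far.

A complete record $\tau_j$ of party $j$ determines a completely positive map $\Lambda_{\tau_j}$, the composite of the operations along that record. Write $P(\tau_1,\dots,\tau_k)$ for the probability that $P$ assigns to the recorded outputs, given the recorded inputs. The protocol *realises* the channel

$$\eta\longmapsto\sum_{\tau_1,\dots,\tau_k}P(\tau_1,\dots,\tau_k)\,(\Lambda_{\tau_1}\otimes\dots\otimes\Lambda_{\tau_k})(\eta\otimes\omega).\tag{2}$$

For any box $Q$ on the terminals of a single party, $\sum_\tau Q(\tau)\Lambda_\tau$ preserves the trace. To see this, sum over the record from its end, alternately using that $Q$ is non-signalling and that instruments are normalised.

**Definition 2.** A non-signalling channel is *genuine* if it is not a limit of channels realised by protocols.

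The realised channels form a convex set, since $\omega$ can contain shared randomness. They are also closed under local pre- and post-processing with local memory. Ferrera et al. use the word "genuine" relative to a smaller class of protocols.

**Definition 3.** A protocol for a C-Q box is *direct* if each party puts its classical input straight into its only terminal, and then applies to its share of $\omega$ a channel depending on the input and output of that terminal.

They also allow continuous box outputs. These can be rounded locally, so they give the same limits.

**Example 4** ([12, 5]). Let Alice and Bob share $(|00\rangle+|11\rangle)/\sqrt2$, put $x,y$ into a PR box, and each flip their qubit on receiving $1$. This direct protocol produces $(|01\rangle+|10\rangle)/\sqrt2$ when $xy=1$ and leaves the state unchanged otherwise.

## 3 Quantum Inputs

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices, and put $\sigma_n=\sum_k n_k\sigma_k$ for a unit vector $n$. Let $\mathcal D$ consist of the six normalised vectors along $(0,\pm1,\gamma)$, $(\gamma,0,\pm1)$ and $(\pm1,\gamma,0)$, where $\gamma$ is the golden ratio. These are the axes of an icosahedron. The uniform average $\mathbb E_n$ over $\mathcal D$ satisfies

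$$\mathbb E_n\,n_kn_l=\tfrac13\delta_{kl},\qquad \mathbb E_n\,n_in_jn_kn_l=\tfrac1{15}(\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}+\delta_{ik}\delta_{jl}).\tag{3}$$

**Definition 5.** The *flip detector* $\mathcal F$ takes $n\in\mathcal D$ from Alice and a qubit from Bob. It applies the instrument

$$\mathcal F_{-1|n}(\eta)=\tfrac13\sigma_n\eta\sigma_n,\qquad \mathcal F_{+1|n}(\eta)=\tfrac13\left(\sigma_m\eta\sigma_m+\sigma_{m'}\eta\sigma_{m'}\right),$$

where $n,m,m'$ is an orthonormal frame. Alice receives the outcome $a=\pm1$, and Bob receives the qubit.

Alice's outcome has probabilities $\frac13,\frac23$ whatever Bob supplies. Bob sees the universal-NOT channel $\eta\mapsto\frac13\sum_k\sigma_k\eta\sigma_k$ of [3] whatever Alice supplies. So $\mathcal F$ is non-signalling. It is a channel assemblage in the sense of [11], which tells Alice whether Bob's spin along her chosen axis was flipped.

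We can test any channel of this shape by giving Alice a uniformly random $n$ and giving Bob half of a singlet, while keeping the other half $R$. Let $B$ be Bob's output, and define two failure probabilities:

- $\varepsilon_1$ is the probability that measuring $\sigma_n\otimes\sigma_n$ on $RB$ gives a result different from $a$;
- $\varepsilon_2$ is the probability that $RB$, measured instead in the Bell basis, is found in the singlet state.

The flip detector has $\varepsilon_1=\varepsilon_2=0$. To show that no protocol comes close, we follow Bob through his strategy and track the conditional expectations of both parties' final observables. Each box output changes these expectations, and the changes are controlled by the next inequality.

**Lemma 6.** Let $\psi\in R\otimes E\otimes L$ be any vector, where $R$ is a qubit. Let $X_n$, for $n\in\mathcal D$, be Hermitian operators on $E$. Let $Y_1,Y_2,Y_3$ be Hermitian operators on $L$, and put $Y_n=\sum_k n_kY_k$. Then

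$$\mathbb E_n\|X_n\psi\|^2\le 18\,\mathbb E_n\|(X_n-\sigma_n^RY_n)\psi\|^2+3\,\Big\|\sum_k\sigma_k^RY_k\psi\Big\|^2.\tag{4}$$

There is no bound on the norms of the operators, and both sides are homogeneous of degree two in them. This is what allows (4) to be summed over arbitrarily many small changes.

**Theorem 7.** Every protocol satisfies $87\varepsilon_1+54\varepsilon_2\ge1$. Hence every channel $\mathcal N$ realised by a protocol satisfies $\frac12\|\mathcal N-\mathcal F\|_\diamond\ge\frac1{141}$, and $\mathcal F$ is genuine.

## 4 Classical Inputs

A bipartite C-Q box is a family of states $\rho^{xy}$ on $A\otimes B$ whose marginal on $A$ depends only on $x$ and whose marginal on $B$ depends only on $y$. To simulate it, we look for one state that can be read as many copies of any of the $\rho^{xy}$, depending on how Alice's systems are paired with Bob's.

Fix $0<\varepsilon<1$. Let $\xi$ be a random state on $A\otimes B$ with a smooth density on the hyperplane of trace-one Hermitian operators, compactly supported among the positive definite ones. Put

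$$\Theta_N(\rho)=\mathbb E_\xi\big[((1-\varepsilon)\rho+\varepsilon\xi)^{\otimes N}\big].$$

Let $\Omega_N(\rho)$ be the result of applying independent uniformly random permutations to the $N$ copies of $A$ and the $N$ copies of $B$ in $\Theta_N(\rho)$.

**Lemma 8.** If $\rho$ and $\rho'$ have the same marginals, then $\|\Omega_N(\rho)-\Omega_N(\rho')\|_1=O(1/N)$ for fixed $\varepsilon$ and $\xi$.

A measurement on the purifying system can therefore produce a pairing suited to $(x,y)$. Neither party has to learn this pairing. It is enough for a box to direct them to the two halves of a random pair, and such a box is non-signalling.

**Theorem 9.** No bipartite C-Q box is genuine. Each is a limit of channels realised by protocols with one terminal per party, and also of channels realised by protocols whose boxes are all PR boxes. If every $\rho^{xy}$ is positive definite, some protocol realises the C-Q box exactly.

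Measuring before the box is essential here. Let $\Phi$ be a maximally entangled state of two qutrits, and let $\Pi_-$ project onto their antisymmetric subspace.

**Theorem 10.** The C-Q box with $\rho^{00}=\rho^{01}=\rho^{10}=\Phi$ and $\rho^{11}=\Pi_-/3$ is not a limit of C-Q boxes realised by direct protocols.

The state $\Pi_-/3$ is the Choi state of a channel which Haagerup and Musat [8] showed to be non-factorisable, and the proof adapts that obstruction. Theorems 9 and 10 answer the bipartite question of [5] for both classes of protocols.

Following [16], the *type* of a bipartite channel records whether each of its four systems is trivial, classical or quantum, without fixing dimensions. We can now classify all types.

**Theorem 11.** A bipartite type contains a genuine channel if and only if none of its four systems is trivial and at least one input is quantum.

## 5 Multipartite Boxes

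Theorem 9 does not extend to three parties, because teleportation lets us divide Bob's side of the flip detector between two of them. Let $\Psi^-$ be the singlet, and let $\mathcal P_s$ be conjugation by $\sigma_s$, for $s\in\{0,1,2,3\}$ and $\sigma_0=I$. Alice inputs $n$ and receives $a$, and Bob inputs $s$ and receives $t$. Charlie has no input and receives two qubits in the unnormalised state

$$\rho_{a,t|n,s}=\tfrac14\big(\mathrm{id}\otimes(\mathcal P_t\circ\mathcal F_{a|n}\circ\mathcal P_s)\big)(\Psi^-).\tag{5}$$

**Theorem 12.** Equation (5) defines a genuine tripartite C-Q box.

This is an assemblage in the usual setting of post-quantum steering [15]. So post-quantum steering cannot always be reduced to entanglement and classical boxes, even when tripartite boxes are available.

The outputs of such an example have to be mixed. The next result proves the conjecture of Ferrera et al., by extending their use of Haar-distributed box outputs.

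**Theorem 13.** For any number of parties, every C-Q box with pure outputs is realised by a direct protocol whose box has outputs in compact groups. In particular, it is not genuine.

## 6 Conclusion

For two parties, entanglement and PR boxes account for every non-signalling channel with classical inputs, while a single qubit of input suffices to escape them. For three parties, classical inputs and one quantum output already suffice.

We have not optimised the constants in Theorem 7 or the resources in Theorem 9. Nor have we determined which C-Q boxes with singular outputs are realised exactly by finite protocols. The main question that remains is whether some finite set of non-signalling quantum channels, together with entanglement, approximates all bipartite ones. By Theorems 7 and 9, such a set would need a member with a quantum input.

## A Proofs for Section 3

**Lemma (Restatement of Lemma 6).** With $e=\mathbb E_n\|(X_n-\sigma_n^RY_n)\psi\|^2$ and $g=\|\sum_k\sigma_k^RY_k\psi\|^2$, we have $\mathbb E_n\|X_n\psi\|^2\le18e+3g$.

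*Proof.* All Pauli matrices in this proof act on $R$. Put

$$W=(\mathrm{tr}_E|\psi\rangle\langle\psi|)^{1/2},\quad H_n=\sigma_nY_n,\quad D=\sum_k\sigma_kY_k,\quad \nu=\sum_k\|Y_k\psi\|^2.$$

By (3), $\mathbb E_n\|H_n\psi\|^2=\nu/3$.

*Step 1: eliminating $X_n$.* Take a Schmidt decomposition of $\psi$ across $RL:E$, with coefficients $\lambda_i$. Let $H$ on $RL$ and $X$ on $E$ be Hermitian, with matrix elements taken between the Schmidt vectors. Then

$$2\langle\psi|HX|\psi\rangle=2\sum_{ij}\lambda_i\lambda_jH_{ij}X_{ij}\le\sum_{ij}\lambda_i\lambda_j(|H_{ij}|^2+|X_{ij}|^2)\le\mathrm{tr}(WHWH)+\|X\psi\|^2.$$

The last step uses $2\lambda_i\lambda_j\le\lambda_i^2+\lambda_j^2$ and $|X_{ij}|=|X_{ji}|$. So $\|(X-H)\psi\|^2$ is at least $\|H\psi\|^2-\mathrm{tr}(WHWH)$, which is the skew information of [18]. Averaging over $n$ gives

$$15e\ge5\nu-z,\qquad\text{where } z=15\,\mathbb E_n\,\mathrm{tr}(WH_nWH_n).\tag{6}$$

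*Step 2: expanding $z$.* Write $\sqrt2\,W=p_0+\sum_k\sigma_kp_k$, with $p_0,\dots,p_3$ Hermitian on $L$. Define the following operators on $L$, where $\epsilon$ is the Levi-Civita symbol:

$$u_l=p_0Y_l,\qquad T_{kl}=p_kY_l,\qquad s=\sum_kT_{kk},\qquad w_m=i\sum_{kl}\epsilon_{mkl}T_{kl}.$$

For a family $V=(V_j)$ of operators, put $\|V\|^2=\sum_j\mathrm{tr}\,V_j^\dagger V_j$ and $q(V)=\mathrm{Re}\sum_j\mathrm{tr}\,V_j^2$. Then $q$ is a real quadratic form with $|q(V)|\le\|V\|^2$.

We have $\sqrt2\,WD=s+\sum_m\sigma_m(u_m+w_m)$ and $\sqrt2\,WY_l=u_l+\sum_k\sigma_kT_{kl}$. Hence

$$g=\|s\|^2+\|u+w\|^2,\qquad \nu=\|u\|^2+\|T\|^2.$$

By (3),

$$z=\sum_{kl}\mathrm{tr}(W\sigma_kY_kW\sigma_lY_l)+\sum_{kl}\mathrm{tr}(W\sigma_lY_kW\sigma_kY_l)+\sum_{kl}\mathrm{tr}(W\sigma_kY_lW\sigma_kY_l).$$

The first sum is $\mathrm{tr}(WDWD)=q(s)+q(u+w)$.

For the second, let $\alpha,\beta\in\{0,1,2,3\}$. Exchanging $k$ and $l$ in $\mathrm{tr}(\sigma_\alpha\sigma_k\sigma_\beta\sigma_l)$ negates it if exactly one of $\alpha,\beta$ is $0$, and preserves it otherwise. So the second sum is the first with $p_0$ replaced by $-p_0$, namely $q(s)+q(w-u)$.

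The third sum is $3q(u)-q(T)$, because $\sqrt2\sum_k\sigma_kW\sigma_k=3p_0-\sum_k\sigma_kp_k$. Altogether,

$$z=2q(s)+5q(u)+2q(w)-q(T).$$

Now decompose

$$T_{kl}=\tfrac13\delta_{kl}\,s+Q_{kl}-\tfrac i2\sum_m\epsilon_{klm}w_m,$$

where $Q_{kl}=Q_{lk}$ and $\sum_kQ_{kk}=0$. The three parts are orthogonal in the indices $k,l$. Thus $q(T)=\frac13q(s)+q(Q)-\frac12q(w)$, and

$$\nu=\tfrac13\|s\|^2+\|u\|^2+\tfrac12\|w\|^2+\|Q\|^2,\qquad z=\tfrac53q(s)+5q(u)+\tfrac52q(w)-q(Q).\tag{7}$$

*Step 3: a trace identity.* The complex conjugate of $\mathrm{tr}(p_kY_lp_lY_k)$ is $\mathrm{tr}(p_kY_kp_lY_l)$. Summing gives $\mathrm{Re}\sum_{kl}\mathrm{tr}(T_{kl}T_{lk})=q(s)$. By the decomposition of $T$, the left side also equals $\frac13q(s)+q(Q)+\frac12q(w)$. Therefore

$$q(w)+2q(Q)-\tfrac43q(s)=0.$$

Subtracting $\frac32$ times this expression from $z$ in (7) gives

$$\begin{aligned}z&=\tfrac{11}3q(s)+4q(u)+2q(w)-4q(Q)+\big(q(u)-q(w)\big)\\&\le4\nu+\tfrac73\|s\|^2+\|u-w\|\,\|u+w\|.\end{aligned}$$

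*Step 4: collecting terms.* Since $\|u-w\|^2\le3\|u\|^2+\frac32\|w\|^2$, we have $\|s\|^2+\|u-w\|^2\le3\nu$. By Cauchy–Schwarz,

$$\|s\|^2+\|u-w\|\,\|u+w\|\le\sqrt{3\nu g}\le\tfrac12\nu+\tfrac32g.$$

Together with $\|s\|^2\le g$, this gives $z\le\frac92\nu+\frac{17}6g$. So (6) yields $\nu\le30e+\frac{17}3g$. Finally, writing $X_n=(X_n-H_n)+H_n$,

$$\mathbb E_n\|X_n\psi\|^2\le4e+\tfrac43\cdot\tfrac\nu3\le\tfrac{52}3e+\tfrac{68}{27}g\le18e+3g.\qquad\blacksquare$$

**Theorem (Restatement of Theorem 7).** Every protocol satisfies $87\varepsilon_1+54\varepsilon_2\ge1$, and the channel $\mathcal N$ it realises satisfies $\frac12\|\mathcal N-\mathcal F\|_\diamond\ge\frac1{141}$.

*Proof.* We may assume that the shared state is a pure state $\phi$, by giving a purifying system to Alice. Call her share $E$. By letting Bob keep all environments, we may assume that his instruments have one Kraus operator per outcome. His final channel becomes an isometry, which we treat as an instrument with one outcome, followed by discarding everything except $B$.

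*Bob's tree.* Bob's partial records form a finite rooted tree. Let $L_v$ be his quantum system at node $v$. Let $P(v)$ be the marginal probability of the box outputs recorded in $v$, given the inputs to those terminals. This is well defined because $P$ is non-signalling. Delete the nodes with $P(v)=0$, which contribute nothing to (2).

Attach a vector $\psi_v\in R\otimes E\otimes L_v$ to each node. At the root it is the singlet on $RB_0$ tensored with $\phi$. An internal node $v$ is of one of two kinds.

- At an *instrument node*, the children $c$ have Kraus operators $K_c:L_v\to L_c$ with $\sum_cK_c^\dagger K_c=I$. Set $\psi_c=K_c\psi_v$.
- At a *box node*, the children are the outputs of the chosen terminal, and $L_c=L_v$. The numbers $p_c=P(c)/P(v)$ sum to $1$. Set $\psi_c=\sqrt{p_c}\,\psi_v$.

*Alice's observables.* Let $M^n_{\tau,a}\ge0$ be the effect on $E$ corresponding to Alice's complete record $\tau$ and final output $a$, on input $n$. Define

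$$X_n^v=\sum_{\tau,a}a\,\frac{P(\tau,v)}{P(v)}\,M^n_{\tau,a},$$

where $P(\tau,v)$ is the joint marginal. Conditioning $P$ on $v$ leaves a non-signalling box on Alice's terminals. So the same sum without the factor $a$ is the identity, and $-I\le X_n^v\le I$.

At an instrument node, $X_n^c=X_n^v$. At a box node, non-signalling gives $\sum_cP(\tau,c)=P(\tau,v)$, and hence $X_n^v=\sum_cp_cX_n^c$.

Let $O$ be an observable on $RB$. By (2), on input $n$ the expectations of $O$ and $aO$ in the test are the sums over leaves of $\langle\psi_v|O|\psi_v\rangle$ and $\langle\psi_v|X_n^vO|\psi_v\rangle$, respectively.

*Bob's observables.* Define Hermitian operators $Y_k^v$ on $L_v$ backwards from the leaves. At a leaf, put $Y_k^v=\sigma_k^B$. At an instrument node, put $Y_k^v=\sum_cK_c^\dagger Y_k^cK_c$. At a box node, put $Y_k^v=\sum_cp_cY_k^c$.

*A potential.* Set

$$S_n^v=X_n^v-\sigma_n^RY_n^v,\qquad S_0^v=\sum_k\sigma_k^RY_k^v-I,$$

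$$f(v)=18\,\mathbb E_n\|S_n^v\psi_v\|^2+3\|S_0^v\psi_v\|^2-\mathbb E_n\|(X_n^v-\tfrac13)\psi_v\|^2.$$

We claim that $f\ge0$ at the root, and that $\sum_cf(c)\ge f(v)$ at every internal node.

At the root, apply Lemma 6 to the operators $X_n^v-\frac13$ and $Y_k^v+\frac13\sigma_k^{B_0}$. For every unit vector $m$, the operator $\sigma_m^R\sigma_m^{B_0}$ acts as $-1$ on the singlet. So the vectors on the right of (4) are $S_n^v\psi_v$ and $S_0^v\psi_v$, which proves $f(v)\ge0$.

At an instrument node, let $K$ be the isometry $\chi\mapsto\bigoplus_cK_c\chi$. For $S=S_n$ and for $S=S_0$ we have $S^v=K^\dagger(\bigoplus_cS^c)K$, so $\|S^v\psi_v\|^2\le\sum_c\|S^c\psi_c\|^2$. The last term of $f$ is conserved, because $X_n^c=X_n^v$ acts only on $E$.

At a box node, let $G$ be any of $S_n$, $S_0$ and $X_n-\frac13$. Then $G^v=\sum_cp_cG^c$, so

$$\sum_c\|G^c\psi_c\|^2=\|G^v\psi_v\|^2+\sum_cp_c\|(G^c-G^v)\psi_v\|^2.$$

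Apply Lemma 6 to $\psi_v$, $X_n^c-X_n^v$ and $Y_k^c-Y_k^v$, and average with weights $p_c$. The result is exactly $\sum_cf(c)-f(v)\ge0$. This proves the claim, so the sum of $f$ over the leaves is non-negative.

*The leaves.* Put $Z_n=\sigma_n^R\sigma_n^B$. Write $\langle\cdot\rangle$ for $\mathbb E_n\sum_{v\text{ leaf}}\langle\psi_v|\cdot|\psi_v\rangle$, and suppress the indices on $X_n^v$ and $Z_n$.

We have $\langle XZ\rangle=1-2\varepsilon_1$, so $\langle(X-Z)^2\rangle\le4\varepsilon_1$. At a leaf, $S_0^v$ is $-4$ times the singlet projector, so $\langle S_0^2\rangle=16\varepsilon_2$. Therefore

$$\langle(X-\tfrac13)^2\rangle\le72\varepsilon_1+48\varepsilon_2.\tag{8}$$

For a lower bound, note that $\mathbb E_nZ_n\le\frac13I$ by (3). Since $(I-X)(I+Z)\ge0$, we get $\langle X\rangle\le\langle Z\rangle+1-\langle XZ\rangle\le\frac13+2\varepsilon_1$. Since $X^2\ge2XZ-I$,

$$\langle(X-\tfrac13)^2\rangle\ge2\langle XZ\rangle-\tfrac23\langle X\rangle-\tfrac89\ge\tfrac89-\tfrac{16}3\varepsilon_1.\tag{9}$$

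Combining (8) and (9) and multiplying by $\frac98$ gives $87\varepsilon_1+54\varepsilon_2\ge1$.

Each $\varepsilon_i$ is the probability of an event in a test using the channel once, and that event has probability zero for $\mathcal F$. So $\varepsilon_i\le\frac12\|\mathcal N-\mathcal F\|_\diamond$, and the distance bound follows. ∎

## B Proofs for Section 4

**Lemma (Restatement of Lemma 8).** If $\rho$ and $\rho'$ have the same marginals, then $\|\Omega_N(\rho)-\Omega_N(\rho')\|_1=O(1/N)$.

*Proof.* Choose orthonormal bases $(a_i)_{i\ge0}$ and $(b_j)_{j\ge0}$ of the Hermitian operators on $A$ and $B$, with $a_0,b_0$ proportional to the identity. Use coordinates $\eta=\sum\eta_{ij}\,a_i\otimes b_j$, with partial derivatives $\partial_{ij}$. Every $\partial_{ij}$ except $\partial_{00}$ is tangent to the trace-one hyperplane. Equality of the marginals means that

$$\rho'-\rho=\sum_{i,j\ge1}\Delta_{ij}\,a_i\otimes b_j.$$

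This is the linear structure behind the description of non-signalling processes as affine combinations of products [7, 17].

Let $M$ be Hermitian, with $\|M\|\le1$, and invariant under separate permutations of the copies of $A$ and of $B$. It suffices to bound $\mathrm{tr}\,M(\Theta_N(\rho')-\Theta_N(\rho))$ uniformly over such $M$. Put $h(\eta)=\mathrm{tr}(M\eta^{\otimes N})$, so that $|h|\le1$ on states. By symmetry,

$$\partial_{ij}\partial_{kl}h=N(N-1)\,\mathrm{tr}\,M\big((a_i\otimes b_j)\otimes(a_k\otimes b_l)\otimes\eta^{\otimes(N-2)}\big).$$

Exchanging the first two copies of $B$ shows that $\partial_{ij}\partial_{kl}h=\partial_{il}\partial_{kj}h$. Since $\partial_{ij}h$ is homogeneous of degree $N-1$, Euler's identity gives

$$(N-1)\,\partial_{ij}h=\sum_{k,l\ge0}\eta_{kl}\,\partial_{il}\partial_{kj}h.\tag{10}$$

For $i,j\ge1$, all the derivatives on the right are tangent to the hyperplane.

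For $t\in[0,1]$, let $\mu_t$ be the density of $(1-\varepsilon)(\rho+t(\rho'-\rho))+\varepsilon\xi$ on the hyperplane. Using (10) and integrating by parts twice,

$$\frac d{dt}\int h\,\mu_t=(1-\varepsilon)\sum_{i,j\ge1}\Delta_{ij}\int(\partial_{ij}h)\,\mu_t=\frac{1-\varepsilon}{N-1}\sum_{i,j\ge1}\Delta_{ij}\sum_{k,l\ge0}\int h\;\partial_{il}\partial_{kj}(\eta_{kl}\mu_t).$$

The $\mu_t$ are translates of one smooth, compactly supported function, and all are supported on states. So the last integrals are bounded independently of $t$, $N$ and $M$. Integrating over $t$ completes the proof. ∎

The next proof uses two published results.

- *Port-based teleportation* [9, 2]. For every system $S$ and every $\varepsilon>0$, there is a shared state, with Bob's share consisting of finitely many copies $S_1,\dots,S_K$ of $S$, and a measurement by Alice on $S$ and her share with outcome $k\in\{1,\dots,K\}$, such that the channel which outputs $S_k$ and discards everything else is within $\varepsilon$ of the identity in diamond norm. Its use below to perform a joint measurement follows Beigi and König [2].
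- *Universality of PR boxes* [6]. Every bipartite box can be approximated arbitrarily well by local wirings of finitely many PR boxes and shared randomness.

**Theorem (Restatement of Theorem 9).** Every bipartite C-Q box can be approximated by protocols with one terminal per party, and by protocols using only PR boxes. If its outputs are positive definite, some protocol realises it exactly.

*Proof.* We first make all the marginals equal. Let $\alpha^x,\beta^y$ be the marginals of $\rho^{xy}$. Take one copy $A_x$ of $A$ for each $x$ and one copy $B_y$ of $B$ for each $y$. Consider the states

$$\rho^{xy}_{A_xB_y}\otimes\bigotimes_{x'\ne x}\alpha^{x'}_{A_{x'}}\otimes\bigotimes_{y'\ne y}\beta^{y'}_{B_{y'}}.$$

Their marginals are independent of $x$ and $y$, and the original C-Q box is recovered by local discarding. So we may assume that every $\rho^{xy}$ has marginals $\alpha,\beta$.

For a state $\rho$, let $|\Theta_N(\rho)\rangle$ purify $\Theta_N(\rho)$ on a fixed auxiliary system, and put

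$$|\Omega_N(\rho)\rangle=\frac1{N!}\sum_{\pi,\pi'}U_{\pi,\pi'}|\Theta_N(\rho)\rangle\otimes|\pi,\pi'\rangle.$$

Here $U_{\pi,\pi'}$ moves the $i$th copy of $A$ to position $\pi(i)$ and the $i$th copy of $B$ to position $\pi'(i)$. This vector purifies $\Omega_N(\rho)$. Call the whole purifying system $E$. If the labels $\pi,\pi'$ are measured, then for any $i$ the systems in positions $\pi(i)$ and $\pi'(i)$ have the joint state $(1-\varepsilon)\rho+\varepsilon\,\mathbb E\xi$.

By Lemma 8 and Uhlmann's theorem, for large $N$ there are unitaries $V^{xy}$ on $E$ such that the states $V^{xy}|\Omega_N(\alpha\otimes\beta)\rangle$ and $|\Omega_N(\rho^{xy})\rangle$ are within $\varepsilon$ in trace norm, for all $x,y$. Let $G^{xy}$ be the measurement on $E$ which applies $V^{xy}$ and reads the labels.

The parties share $|\Omega_N(\alpha\otimes\beta)\rangle$, with Alice holding $E$ and the copies of $A$. They also share a state for port-based teleportation, and proceed as follows.

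1. Alice teleports $E$ together with a register containing $x$, obtaining an outcome $k$.
2. On each register $S_j$, Bob measures the part meant for $x$, obtaining $x_j$. He then measures the part meant for $E$ with $G^{x_jy}$, obtaining $(\pi_j,\pi'_j)$.
3. Alice puts $k$ into a box, and Bob puts in the list $(\pi_j,\pi_j')_j$. The box draws $i\in\{1,\dots,N\}$ uniformly. It returns $\pi_k(i)$ to Alice and $\pi'_k(i)$ to Bob.
4. Each party outputs its system in the position it received.

Each output of the box is uniform for all inputs, so the box is non-signalling. The outcomes on registers other than $S_k$ are ignored. Hence steps 1 and 2 perform $G^{xy}$ on $E$ up to error $\varepsilon$. The final state is within $2\varepsilon$ of $(1-\varepsilon)\rho^{xy}+\varepsilon\,\mathbb E\xi$, and so within $4\varepsilon$ of $\rho^{xy}$. As $\varepsilon$ was arbitrary, this proves the first claim. Replacing the box by an approximating wiring of PR boxes proves the second.

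For fixed systems, the realised C-Q boxes are now a dense convex subset of the finite-dimensional convex set of all C-Q boxes. A convex set in finite dimensions contains the relative interior of its closure. A family of positive definite states lies in that relative interior, since the other constraints on a C-Q box are affine. ∎

**Theorem (Restatement of Theorem 10).** The C-Q box with $\rho^{00}=\rho^{01}=\rho^{10}=\Phi$ and $\rho^{11}=\Pi_-/3$ cannot be approximated by direct protocols.

*Proof.* Suppose that a sequence of direct protocols converges to it. In each protocol, purify the shared state and dilate the local channels to isometries, with environments $A'$ and $B'$. Given inputs $x,y$ and box outputs $a,b$, the result is a unit vector $\phi^{xy}_{ab}$ on $AA'BB'$. Its reduced state on $AA'$ depends only on $x,a$, and its reduced state on $BB'$ depends only on $y,b$.

Let $\alpha_a$ be the reduced state on $AA'$ for $x=1$, and put

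$$d_A(a)=\big\|\alpha_a-\tfrac I3\otimes\mathrm{tr}_A\,\alpha_a\big\|_1.$$

Suppose that $\phi^{10}_{ab}$ passes the projection onto $\Phi$ with probability $1-\delta$. Then it is within $2\sqrt\delta$ in trace norm of a state $\Phi\otimes\chi$, so $d_A(a)\le4\sqrt\delta$. It follows that the mean of $d_A$ tends to zero on inputs $(1,0)$. The box is non-signalling, so the same is true on inputs $(1,1)$.

Using $\rho^{01}$, the mean of the analogous quantity $d_B(b)$ also tends to zero on inputs $(1,1)$. So does the mean of $\|(I-\Pi_-)\phi^{11}_{ab}\|^2$. We can therefore choose $a,b$ in each protocol so that all three quantities tend to zero.

Write $\Pi_-\phi^{11}_{ab}=\sum_{i,j=1}^3|i\rangle_A|j\rangle_B\otimes m_{ij}$, and regard each $m_{ij}\in A'\otimes B'$ as a matrix. By antisymmetry, the block matrix $m$ has the form

$$m=\begin{pmatrix}0&r&-q\\-r&0&p\\q&-p&0\end{pmatrix},\qquad 2\left(\|p\|_2^2+\|q\|_2^2+\|r\|_2^2\right)\to1.$$

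Up to errors vanishing in trace norm, the reduced states on $AA'$ and $BB'$ are $mm^\dagger$ and $(m^\dagger m)^T$.

The $(1,2)$ block of $mm^\dagger$ is $-qp^\dagger$, so $d_A\to0$ implies $\|qp^\dagger\|_1\to0$. The diagonal blocks of $m^\dagger m$ are $r^\dagger r+q^\dagger q$, $r^\dagger r+p^\dagger p$ and $q^\dagger q+p^\dagger p$. So $d_B\to0$ implies that the differences between $p^\dagger p$, $q^\dagger q$ and $r^\dagger r$ vanish in trace norm. In particular, $\|p\|_2^2$ and $\|q\|_2^2$ tend to $\frac16$.

Put $|p|=(p^\dagger p)^{1/2}$, and likewise for $q$. The Powers–Størmer inequality [14] gives $\||p|-|q|\|_2^2\le\|p^\dagger p-q^\dagger q\|_1$. By polar decomposition,

$$\|qp^\dagger\|_1=\big\||q|\,|p|\big\|_1\ge\mathrm{tr}\,|q|\,|p|\ge\tfrac12\left(\|p\|_2^2+\|q\|_2^2-\|p^\dagger p-q^\dagger q\|_1\right)\to\tfrac16.$$

This contradicts $\|qp^\dagger\|_1\to0$. ∎

**Theorem (Restatement of Theorem 11).** A bipartite type contains a genuine channel if and only if none of its systems is trivial and at least one input is quantum.

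*Proof.* A bipartite non-signalling channel with a trivial input or output can be realised by local operations and shared entanglement [16, Theorem 1]. If both inputs are classical, Theorem 9 applies.

For the converse we use teleportation to remove the quantum output, as in [16]. Let $\mathcal F'$ be the channel in which Bob supplies a second qubit. This qubit and the output qubit of $\mathcal F$ are measured in the Bell basis, and Bob receives the outcome. Since $\mathcal F'$ is a local processing of $\mathcal F$, it is non-signalling.

Bob can recover $\mathcal F$ from $\mathcal F'$ by supplying half of a locally prepared singlet as the second qubit, and applying the Pauli correction to the other half. So $\mathcal F'$ is genuine by Theorem 7. Its only quantum system is Bob's input.

A classical system can be regarded as a quantum system that is measured or prepared in a fixed basis, and this change is locally reversible. Hence every remaining type contains a genuine copy of $\mathcal F'$, or of $\mathcal F'$ with the parties exchanged. ∎

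## C Proofs for Section 5

**Theorem (Restatement of Theorem 12).** Equation (5) defines a genuine tripartite C-Q box.

*Proof.* The sum of (5) over $a$ is independent of $n$. Its sum over $t$ is $p_aI/4$, where $p_{-1}=\frac13$ and $p_{+1}=\frac23$, and this is independent of $s$. Charlie has no input, so (5) is non-signalling.

Given any tripartite protocol of this shape, we build a bipartite protocol in which one party plays both Bob and Charlie. On an input qubit $B_0$, this party does the following.

1. Run Charlie's strategy, obtaining qubits $C_1,C_2$.
2. Measure $B_0C_1$ in the basis $(\sigma_s\otimes I)|\Psi^-\rangle$, obtaining $s$.
3. Run Bob's strategy on $s$, obtaining $t$.
4. Apply $\mathcal P_t$ to $C_2$ and output it.

This is a protocol in the sense of Definition 1. By (2), the channel it realises is a fixed linear function of the tripartite C-Q box realised by the original protocol.

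We evaluate this linear function on (5). For an input state $\eta$, outcome $s$ replaces the second half of the singlet by $\frac14\mathcal P_s(\eta)$. The output associated with $a$ is therefore

$$\sum_{s,t}\tfrac1{16}\,\mathcal P_t\mathcal P_t\,\mathcal F_{a|n}\,\mathcal P_s\mathcal P_s(\eta)=\mathcal F_{a|n}(\eta).$$

By continuity, protocols approximating (5) would give protocols approximating $\mathcal F$, contrary to Theorem 7. ∎

**Theorem (Restatement of Theorem 13).** Every C-Q box with pure outputs is realised by a direct protocol whose box has outputs in compact groups, and is not genuine.

*Proof.* Let the output on $x=(x_1,\dots,x_k)$ be the unit vector $\Psi^x\in A_1\otimes\dots\otimes A_k$. If $x$ and $x'$ differ only at $j$, then $\Psi^x$ and $\Psi^{x'}$ purify the same state of the other parties. So $\Psi^{x'}=u\Psi^x$ for some unitary $u$ on $A_j$.

Let $G=U(A_1)\times\dots\times U(A_k)$. Fix one output vector $\Psi$, and let $H\subseteq G$ be its stabiliser, which is compact. Changing the inputs one at a time shows that

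$$C_x=\{g\in G: g\Psi=\Psi^x\}$$

is non-empty, and hence is a left coset of $H$. Let $\mu_x$ be the translate to $C_x$ of the Haar probability measure on $H$. It does not depend on the choice of coset representative.

For $x,x'$ and $u$ as above, $C_{x'}=uC_x$. So $\mu_{x'}$ is the image of $\mu_x$ under a map which changes only coordinate $j$, and the two measures have the same marginal on the remaining coordinates. Thus $(\mu_x)_x$ is a non-signalling box with outputs $g_j\in U(A_j)$.

The parties share $\Psi$ and use this box, and party $j$ applies $g_j$. They obtain exactly $\Psi^x$. Rounding each $g_j$ locally to a finite net gives finite boxes with arbitrarily small error. ∎
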